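\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Luk}{\textup{\L}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\f}{\varphi}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qfin}{q_{\mathrm{fin}}}
\newcommand{\Step}{\mathrm{Step}}

\begin{document}

\title{The Decision Problem for Real-Valued Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Many-Valued Logic, Abelian Logic, \L ukasiewicz Logic, Decision Problem, Prefix Classes, Arithmetical Hierarchy}

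\begin{abstract}
The decision problem is solved for first-order \L ukasiewicz logic and first-order Abelian logic without equality. For every class of prenex formulas given by a set of quantifier prefixes and a signature, validity is shown to be decidable, $\Pi_1$-complete, or $\Pi_2$-complete, and the three cases are described explicitly. The boundary of decidability is the same for every continuous t-norm other than the minimum, and beyond it there is no recursive axiomatization. It is crossed already by formulas $\exists x\forall y\,\psi$ with a single unary predicate. It is also shown that the multiplicative fragment of first-order Abelian logic, unlike its modal counterpart, is not recursively axiomatizable and lacks the finite model property.
\end{abstract}

\maketitle

\section{Introduction}

First-order real-valued logics interpret connectives by operations on real numbers, and quantifiers by infima and suprema. Their propositional parts are usually decidable, but the quantifiers come at a high price. Scarpellini~\cite{Sca62} proved that the valid formulas of first-order \L ukasiewicz logic $\Luk$ are not recursively enumerable, and Ragaz~\cite{Rag81} that they form a $\Pi_2$-complete set. Among the logics of continuous t-norms, only G\"odel logic is recursively axiomatizable at the first-order level~\cite{Mon05}. Much work has therefore gone into finding fragments that admit some quantification and remain tractable.

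Modal logics are one source of such fragments. Diaconescu, Metcalfe, and Schn\"uriger~\cite{DMS18} introduced with this motivation a modal extension $\mathrm{K(A)}$ of Abelian logic $\A$, the logic of $\min$, $\max$, $+$, and $-$ on $\R$. They proved that $\mathrm{K(A)}$ is decidable and has the finite model property, and they axiomatized its multiplicative (lattice-free) fragment. The one-variable fragments of $\Luk$ and $\A$ are also well behaved~\cite{Rut59,MT20}. Two questions arise. Exactly how much first-order quantification can these logics afford? And does dropping the lattice connectives, which is so effective in the modal case, restore axiomatizability at the first-order level?

For classical logic, the first question is the classical decision problem, which was settled by classifying all classes of formulas given by quantifier prefixes and a signature~\cite{BGG97}. Prefix classes are equally natural for $\Luk$ and $\A$, where every formula has an equivalent prenex form, but only isolated results seem to be known. Ragaz~\cite{Rag83} proved that satisfiability in monadic \L ukasiewicz logic is undecidable. Monadic validity was studied by H\'ajek~\cite{Haj02} and by Montagna~\cite{Mon05}, who proved undecidability for all classes of continuous t-norms with finitely many possible exceptions. Undecidability of monadic validity in \L ukasiewicz and product logic has been announced by Bou, in work that to our knowledge is unpublished. Related results concern \L ukasiewicz description logics~\cite{CS13}, global modal consequence~\cite{Vid22}, and G\"odel logics~\cite{BCF07,BPZ07}. The dependence of complexity results on the signature is emphasized in~\cite{BN11}.

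We give here the complete classification for $\Luk$ and $\A$ (Theorem~\ref{t:main}). Prefixes refer to validity, there is no equality symbol, and formulas may have free variables. The result is as follows.
\begin{itemize}
\item Validity is \emph{decidable} for the prefixes $\forall^*\exists^*$ without function symbols, and for the prefixes $\forall^*$ with any signature.
\item Validity is \emph{$\Pi_1$-complete} for every other class that is decidable in classical logic. This includes the monadic, Ackermann, and G\"odel classes.
\item Validity is \emph{$\Pi_2$-complete} for all remaining classes.
\end{itemize}
So a prefix class is recursively axiomatizable only if it is decidable. The same classification holds for sentences when enough predicate symbols are available (Theorem~\ref{t:sentences}).

The main technical step shows that validity is $\Pi_1$-hard for formulas $\exists x\forall y\,\psi$ that contain just one unary predicate and three free variables. A countermodel to such a formula is a one-dimensional dynamical system described by strict inequalities, so it offers a single register and no exact arithmetic. We store a queue in this register and arrange that the computation aborts before the errors can affect it. The construction works at once for $\A$ and all continuous t-norms other than the minimum, and determines the decidable prefix classes of all these logics (Theorem~\ref{t:dichotomy}). Finally, we answer the second question negatively (Theorem~\ref{t:mult}).

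\section{First-Order Real-Valued Logics}

In this section we define the logics and their prefix classes, and explain how formulas express systems of strict linear inequalities.

\subsection{Semantics}

A \emph{signature} $\sigma$ is a recursive set of predicate and function symbols of positive arity, including at least one predicate symbol. Formulas are built from atoms using $\land$, $\lor$, $\&$, $\to$, a constant $\overline{0}$, and the quantifiers $\forall$ and $\exists$. There is no equality symbol, and free variables take the place of individual constants.

A \emph{real structure} consists of a non-empty set $W$, an operation on $W$ for each function symbol, and a map $W^n\to\R$ for each $n$-ary predicate symbol. It is \emph{bounded} if each of these maps is bounded. In all the logics below, the value $\val{\f}$ of a formula under an assignment is computed by interpreting $\land,\lor,\forall,\exists,\overline{0}$ as $\min,\max,\inf,\sup,0$.

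For \emph{Abelian logic} $\A$ we use bounded real structures, in keeping with the bounded valuations of~\cite{DMS18}, and put
\[
\val{\f\,\&\,\psi}=\val{\f}+\val{\psi},\qquad \val{\f\to\psi}=\val{\psi}-\val{\f},\qquad \tau=0.
\]
For the logic of a continuous t-norm $*$ we use real structures with values in $[0,1]$ and put
\[
\val{\f\,\&\,\psi}=\val{\f}*\val{\psi},\qquad \val{\f\to\psi}=\max\{r\in[0,1]: r*\val{\f}\le\val{\psi}\},\qquad \tau=1.
\]
\emph{\L ukasiewicz logic} $\Luk$ is the case $r*s=\max(0,r+s-1)$. A \emph{countermodel} to $\f$ is a structure and an assignment with $\val{\f}<\tau$, and $\f$ is \emph{valid} if it has no countermodel. A class of formulas has the \emph{finite model property} if each non-valid member has a countermodel with a finite domain.

\subsection{Prefix Classes}

A \emph{prefix} is a word $\pi$ over $\{\forall,\exists\}$, and its \emph{dual} $\pi^d$ is obtained by exchanging the two letters. We use the same notation when variables are attached to the quantifiers. For a recursive set $\PP$ of prefixes, the \emph{prefix class} $[\PP,\sigma]$ consists of all $\sigma$-formulas $\pi\psi$ with $\pi\in\PP$ and $\psi$ quantifier-free. We say that $\PP$ \emph{covers} $\pi$ if $\pi$ can be obtained from a member of $\PP$ by deleting letters.

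Call $[\PP,\sigma]$ \emph{simple} if neither of the following holds:
\begin{enumerate}
\item[(N1)] $\PP$ covers $\exists\forall$;
\item[(N2)] $\PP$ covers $\exists$, and $\sigma$ contains a function symbol.
\end{enumerate}
Call it \emph{wild} if at least one of the following holds:
\begin{enumerate}
\item[(W1)] $\PP$ covers $\exists\forall\exists$ or $\exists\exists\exists\forall$, and $\sigma$ contains a predicate symbol of arity at least $2$;
\item[(W2)] $\PP$ covers $\exists\exists$, and $\sigma$ contains a function symbol and a (predicate or function) symbol of arity at least $2$.
\end{enumerate}
No wild class is simple. By the classical results in~\cite{BGG97}, the wild classes are exactly those for which classical validity is undecidable. We will need only that the other classes have the finite model property classically.

Prefixes can be lengthened by vacuous quantifiers, and arities can be increased by repeating the last argument. Lower bounds therefore need to be proved only for the shortest prefixes and the least arities in these conditions.

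\subsection{Linear Constraints}

A \emph{constraint} is an expression built using ``and'' and ``or'' from inequalities $s>t$, where $s$ and $t$ are non-empty formal sums of atoms. We also write strict homogeneous inequalities with rational coefficients and absolute values when they can be brought into this form by the obvious manipulations.

The \emph{margin} $\mu(\theta)$ of a constraint $\theta$, in a real structure under an assignment, is computed by reading $s>t$ as $s-t$, ``and'' as $\min$, and ``or'' as $\max$. So $\theta$ holds if and only if $\mu(\theta)>0$. Expressions such as $\pi\theta$ and $\pi(\mu(\theta)>\varepsilon)$ are read as ordinary mathematical statements. We associate with $\theta$ a formula $\theta^\#$ by writing $\&$ for $+$ and setting
\[
(s>t)^\#=t\to s,\qquad(\theta_1\text{ and }\theta_2)^\#=\theta_1^\#\lor\theta_2^\#,\qquad(\theta_1\text{ or }\theta_2)^\#=\theta_1^\#\land\theta_2^\#.
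\]

\begin{lem}\label{l:translation}
Let $\LL$ be $\A$ or $\Luk$, and let $\theta$ be a constraint.
\begin{enumerate}
\item[(a)] If $\pi\theta^\#$ has a countermodel in $\LL$, then $\pi^d(\mu(\theta)>\varepsilon)$ holds for some $\varepsilon>0$ in some bounded real structure under some assignment.
\item[(b)] If $\pi^d(\mu(\theta)>\varepsilon)$ holds for some $\varepsilon>0$ in a bounded real structure with non-negative values, then $\pi\theta^\#$ has a countermodel in $\LL$ with the same domain.
\end{enumerate}
\end{lem}
\begin{proof}
Associate with each $\LL$-structure the real structure obtained by replacing every predicate $P$ with $\tau-P$, and compute sums and margins there. For $\A$ we obtain $\tau-\val{\theta^\#}=\mu(\theta)$. For $\Luk$,
\[
1-\val{t\to s}=\max\big(0,\min(1,s)-\min(1,t)\big).
\]
Hence $\tau-\val{\theta^\#}\le\max(0,\mu(\theta))$, with equality if all the sums in $\theta$ are at most $1$.

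If $\val{\pi\theta^\#}<\tau-\varepsilon$, then $\pi^d(\val{\theta^\#}<\tau-\varepsilon)$, and (a) follows. For (b), multiply the predicates and $\varepsilon$ by a positive number so that all the sums in $\theta$ are at most $1$. In the corresponding $\LL$-structure we have $\pi^d(\val{\theta^\#}<\tau-\varepsilon)$, and so $\val{\pi\theta^\#}\le\tau-\varepsilon$.
\end{proof}

\begin{exa}
The formula $\exists x\forall y\,(P(x)\to P(y))$ is valid in $\A$ and $\Luk$, because no bounded real structure satisfies $\forall x\exists y\,(P(y)-P(x)>\varepsilon)$ with $\varepsilon>0$. The constraint $P(y)>P(x)$ has arbitrarily long chains of solutions, however, so no Herbrand disjunction of the formula is valid (see~\cite{BM10}).
\end{exa}

For other t-norms we use the following consequence of the Mostert--Shields theorem (see~\cite[Chapter~5]{KMP00}). If $*$ is a continuous t-norm and $u*u<u$, then there are idempotents $a<u<b$ and a continuous strictly decreasing map $g\colon[a,b]\to[0,\infty]$ such that
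\[
g(b)=0\quad\text{and}\quad g(r*s)=\min(g(r)+g(s),g(a))\ \text{ for } r,s\in[a,b].
\]
Such a $u$ exists unless $*$ is the minimum. Call $\theta$ \emph{anchored} at an atom $U$ if $\theta$ is a conjunction that includes $2X>U$ and $2U>X$ for every atom $X$ of $\theta$, including $U$ itself.

\begin{lem}\label{l:tnorm}
Let $\LL$ be $\A$ or the logic of a continuous t-norm other than the minimum. Let $\theta$ be anchored at an atom $U$ whose variables are not bound by $\pi$.
\begin{enumerate}
\item[(a)] If $\pi\theta^\#$ has a countermodel in $\LL$, then $\pi^d\theta$ holds in some real structure.
\item[(b)] If $\pi^d\theta$ holds in a finite real structure with positive values, then $\pi\theta^\#$ has a finite countermodel in $\LL$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\A$, apply Lemma~\ref{l:translation}. For a t-norm, note that $\val{\theta^\#}<1$ if and only if $\theta$ holds with each inequality $s>t$ read as $\val{s}<\val{t}$.

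(a) In a countermodel we have $\pi^d(\val{\theta^\#}<1)$. Let $u=\val{U}$. The conjunct $2U>U$ gives $u*u<u$, so we obtain $a,b,g$ as above. Define a real structure by applying $g$ to all predicate values in $(a,b)$ and replacing the other values with $0$. Consider any values of the bound variables for which $\val{\theta^\#}<1$. If $r$ is the value of an atom of $\theta$, then $r*r<u<b$ and $a\le u*u<r$, so $r\in(a,b)$. Hence $\val{s}<\val{t}$ implies $\min(s,g(a))>\min(t,g(a))$ in the new structure, and therefore $s>t$. So $\theta$ holds there for these values.

(b) Choose any $a,b,g$ as above, scale the predicates so that their values and all the sums in $\theta$ lie in $(0,g(a))$, and apply $g^{-1}$. Then $s>t$ is equivalent to $\val{s}<\val{t}$. So $\pi^d(\val{\theta^\#}<1)$ holds, and $\val{\pi\theta^\#}<1$ since the domain is finite.
\end{proof}

\section{Upper Bounds}

The upper bounds follow by standard methods from known results on propositional and classical logic.

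\begin{prop}\label{p:simple}
Validity in a simple class is decidable for $\A$ and for the logic of any continuous t-norm.
\end{prop}
\begin{proof}
Propositional validity is decidable for $\A$ by linear arithmetic, and for each continuous t-norm by~\cite{Han02}. Leading universal quantifiers may be dropped, so consider $\exists\bar y\,\psi$, where either $\bar y$ is empty or there are no function symbols. In the first case, the term structure shows that $\psi$ is valid if and only if it is propositionally valid, distinct atoms being treated as distinct variables.

In the second case, let $Z$ be a finite non-empty set of variables containing the free variables of $\exists\bar y\,\psi$, and let $\chi$ be the disjunction of all instances of $\psi$ with $\bar y$ replaced by members of $Z$. Always $\val{\chi}\le\val{\exists\bar y\,\psi}$, and a propositional valuation refuting $\chi$ defines a countermodel with domain $Z$. So $\exists\bar y\,\psi$ is valid if and only if $\chi$ is propositionally valid.
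\end{proof}

In classical logic without equality, a satisfiable prenex sentence has a finite model in each of the following cases (see~\cite[Chapter~6]{BGG97}):
\begin{enumerate}
\item[(F1)] all predicate and function symbols are unary (L\"ob, Gurevich);
\item[(F2)] the prefix is in $\exists^*\forall\exists^*$, and the symbols are arbitrary (Gurevich, Maslov--Orevkov);
\item[(F3)] there are no function symbols, and the prefix is in $\exists^*\forall^*$ (Bernays--Sch\"onfinkel) or $\exists^*\forall\forall\exists^*$ (G\"odel, Sch\"utte).
\end{enumerate}
The next proof uses approximation by finitely many truth values, an idea that goes back to Rutledge~\cite{Rut59}.

\begin{prop}\label{p:upper}
For $\A$ and $\Luk$, validity in any prefix class is in $\Pi_2$. A class that is not wild has the finite model property, and its validity problem is in $\Pi_1$.
\end{prop}
\begin{proof}
Let $\f=\pi\psi$ contain $\ell$ occurrences of atoms. Rounding all predicate values to multiples of $1/n$ changes $\val{\f}$ by at most $\ell/n$. So if $\f$ has a countermodel, then it has one in which its predicates take values in a finite set $G$ of rationals (contained in $[0,1]$ in the case of $\Luk$).

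Given such a $G$, fix a surjection $\{0,1\}^{|G|}\to G$ and use it to represent each predicate by $|G|$ classical predicates of the same arity. We can compute a quantifier-free classical formula $\chi_G$ that expresses $\val{\psi}<\tau$. Since $\psi$ takes only finitely many values, all infima and suprema are attained, so $\pi^d\chi_G$ expresses $\val{\f}<\tau$. Hence $\f$ is not valid if and only if, for some $G$, the existential closure of $\pi^d\chi_G$ is satisfiable. This is a $\Sigma_2$ condition.

Now let $\f$ belong to a class that is not wild. If all symbols of $\sigma$ are unary, then (F1) applies to these classical sentences. Otherwise, if $\sigma$ has a function symbol, then $\pi$ contains at most one $\exists$, and (F2) applies. In the remaining case, $\pi$ has neither $\exists\forall\exists$ nor $\exists\exists\exists\forall$ as a subsequence. So $\pi=\forall^i\exists^j\forall^k$ with $k=0$ or $j\le2$, and (F3) applies. Hence, if $\f$ is not valid, it has a finite countermodel with rational values. Such countermodels can be enumerated.
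\end{proof}

\section{One Unary Predicate}\label{s:unary}

In this section we show that every class that is not simple has a $\Pi_1$-hard validity problem. Representing words by the digits of real numbers is a familiar way to simulate machines by piecewise affine maps, usually with two coordinates for two stacks~\cite{KCG94}. With only one coordinate available, we use a queue whose length is fixed by a parameter.

\subsection{Delay Machines}

A \emph{delay machine} consists of a finite set $Q$ of states, distinct states $\qin,\qfin\in Q$, an integer $m\ge1$, and a set of transitions $(q,i,j,q')$ with $q,q'\in Q$ and $i,j\in\{0,\dots,m\}$. Such a transition \emph{reads} $i$ and \emph{writes} $j$. For $N\ge1$, an \emph{$N$-run} is a sequence of transitions $(q_{t-1},i_t,j_t,q_t)$, $t=1,\dots,\ell$, such that
\[
q_0=\qin\quad\text{and}\quad i_t=j_{t-N}\ \text{ for } t=1,\dots,\ell,
\]
where $j_s=0$ for $s\le0$. That is, the machine reads its own output $N$ steps later. It \emph{accepts} if, for some $N$, it has an $N$-run with $q_\ell=\qfin$.

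\begin{lem}\label{l:delay}
Acceptance of delay machines is $\Sigma_1$-hard.
\end{lem}
\begin{proof}
Consider a deterministic Turing machine started on a blank one-way infinite tape. Write a configuration that fits on the first $n$ cells as a word of length $n$, with the state attached to the scanned cell. Identify the letters of these words and a separator $\$$ with $1,\dots,m$. A finite automaton reading two words $w,w'$ of equal length in parallel can check that $w'$ is the configuration following $w$.

The delay machine begins by reading $0$ and writing $\$$. It then reads a non-empty block of zeros while writing the initial configuration. After that it alternates between two tasks. It reads and writes a single $\$$. Then it reads a block $w$ of configuration letters while guessing and writing a block $w'$, and it may pass the next $\$$ only if the automaton accepts $(w,w')$. On passing a $\$$, it enters $\qfin$ if the configuration just written is halting.

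In an $N$-run the first $\$$ is read at time $N+1$. So the output has the form $\$w_0\$w_1\$\cdots$, where $w_0,w_1,\dots$ are the successive configurations, written with $N-1$ letters each. Hence the delay machine accepts if and only if the Turing machine halts.
\end{proof}

\subsection{A Simulation with Errors}

Fix a delay machine and let
\[
B=10m+1\quad\text{and}\quad K=60m+23.
\]
The simulation depends on real \emph{parameters} $0<\gamma<\delta<\frac12$. We put $\eta=\gamma/K$ and write $r\approx r'$ for $|r-r'|<\eta$. A \emph{mode} is either a state of the machine or one of three new symbols $\mathsf{s},\mathsf{d},\mathsf{g}$. A \emph{point} is a pair $(p,r)$, where $p$ is a mode and $|r|<2$. The following \emph{moves} between points are allowed:
\[
\begin{array}{lll}
\text{(M1)} & (\mathsf{s},r)\rightsquigarrow(\mathsf{d},r') & \text{if } r'\approx\delta;\\[2pt]
\text{(M2)} & (p,r)\rightsquigarrow(p,r') & \text{if } p\in\{\mathsf{d},\mathsf{g}\}\text{ and } r'\approx Br;\\[2pt]
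\text{(M3)} & (\mathsf{d},r)\rightsquigarrow(\mathsf{g},r') & \text{if } r\approx1\text{ and } r'\approx\gamma;\\[2pt]
\text{(M4)} & (\mathsf{g},r)\rightsquigarrow(\qin,r') & \text{if } r\approx1\text{ and } r'\approx\gamma/2;\\[2pt]
\text{(M5)} & (q,r)\rightsquigarrow(q',r') & \text{if } |r'|<\frac15\text{ and } r'\approx Br-i+j\delta\text{ for a transition }(q,i,j,q');\\[2pt]
\text{(M6)} & (\qfin,r)\rightsquigarrow(\qfin,r'). &
\end{array}
\]

The modes $\mathsf{d}$ and $\mathsf{g}$ check that $\delta$ and $\gamma$ are close to powers $B^{-N}$ and $B^{-T}$. Move (M5) then removes the leading base-$B$ digit of the register and inserts a digit at position $N$. Errors are multiplied by $B$ at each move and will eventually corrupt the digits. To guard against this, (M4) places ``half a digit'' at position $T$. This marker cannot be read, and it reaches the front of the queue before the errors do.

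For given $N$ and output letters $j_1,j_2,\dots$, the intended content of the queue at time $t$ is
\[
\xi_t=\sum_{k=1}^N j_{t-N+k}B^{-k}.
\]
Then $\xi_0=0$, and
\begin{equation}\label{e:queue}
0\le\xi_t<\frac{m}{B-1}=\frac1{10},\qquad \xi_t=B\xi_{t-1}-j_{t-N}+j_tB^{-N}.
\end{equation}

\begin{lem}\label{l:complete}
If the machine accepts, then for some parameters there is a finite set of points, containing $(\mathsf{s},0)$, $(\mathsf{s},\delta)$, and $(\mathsf{s},\gamma)$, such that each member has a move to some member.
\end{lem}
\begin{proof}
Take an $N$-run of length $\ell$ that ends in $\qfin$. Choose $T>\max(N,\ell)$, $\delta=B^{-N}$, and $\gamma=B^{-T}$. The three points of mode $\mathsf{s}$ can move to $(\mathsf{d},\delta)$, and we continue through the points
\[
(\mathsf{d},B^{k-N})\ \ (0\le k\le N),\qquad(\mathsf{g},B^{k-T})\ \ (0\le k\le T),\qquad(q_t,\xi_t+\tfrac12B^{t-T})\ \ (0\le t\le\ell).
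\]
By~\eqref{e:queue}, all the approximate equations hold exactly, and $0<\xi_t+\frac12B^{t-T}<\frac15$ for $t\le\ell$. The last point can move to itself.
\end{proof}

\begin{lem}\label{l:sound}
If, for some parameters, there is an infinite sequence of moves from $(\mathsf{s},0)$, then the machine accepts.
\end{lem}
\begin{proof}
The sequence enters mode $\mathsf{d}$ with a register value $r_0\approx\delta$, so $\eta<r_0<1-\eta$. If $r>\eta$ and $r'\approx Br$, then $r'>2r$. As register values are bounded, the sequence leaves mode $\mathsf{d}$ after some number $N$ of moves (M2), at a value $r_N\approx1$. In particular, $N\ge1$. We have $r_N=B^N\delta+\sum_{k=0}^NB^{N-k}e_k$, where each $|e_k|<\eta$. Dividing by $B^N$, and then arguing in the same way for mode $\mathsf{g}$, we obtain $N,T\ge1$ such that
\[
|\delta-B^{-N}|<3\eta\quad\text{and}\quad|\gamma-B^{-T}|<3\eta.
\]
Since $\gamma=K\eta$, it follows that
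\begin{equation}\label{e:eta}
\eta B^T<\frac1{K-3}=\frac1{20(3m+1)}.
\end{equation}

Now let $(q_0,r_0),(q_1,r_1),\dots$ denote the part of the sequence that begins with $q_0=\qin$ and ends at the first occurrence of $\qfin$, if there is one. Let $(q_{t-1},i_t,j_t,q_t)$ be a transition justifying its $t$-th move, and define $E_t$ by
\[
r_t=\xi_t+\tfrac12B^{t-T}+E_t.
\]
From (M4), (M5), and~\eqref{e:queue} we obtain
\[
|E_0|<(3m+1)\eta,\qquad E_t=BE_{t-1}+(j_{t-N}-i_t)+e_t,\quad\text{where }|e_t|<(3m+1)\eta.
\]
Suppose that a $t$-th move is made, where $1\le t\le T$, and that $i_s=j_{s-N}$ for $1\le s<t$. Then, using~\eqref{e:eta},
\[
|BE_{t-1}+e_t|<(3m+1)\eta\,(B^t+\dots+B+1)<2(3m+1)\eta B^T<\tfrac1{10}.
\]
Since $|r_t|<\frac15$ and $0\le\xi_t<\frac1{10}$, this gives
\[
\big|\,j_{t-N}-i_t+\tfrac12B^{t-T}\big|<\tfrac25.
\]
Here $j_{t-N}-i_t$ is an integer. So the inequality forces $i_t=j_{t-N}$ if $t<T$, and it is impossible if $t=T$. By induction, this part of the sequence has fewer than $T$ moves, and its transitions form an $N$-run. As the whole sequence is infinite, the run ends in $\qfin$.
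\end{proof}

\subsection{The Boundary of Decidability}

It remains to describe the moves by a formula.

\begin{prop}\label{p:unary}
Let $\LL$ be $\A$ or the logic of a continuous t-norm other than the minimum. Validity in $\LL$ is $\Pi_1$-hard for formulas $\exists x\forall y\,\psi$ with one unary predicate symbol, and for formulas $\exists x\,\psi$ with one unary predicate symbol and one unary function symbol. In both cases three free variables suffice.
\end{prop}
\begin{proof}
Given a delay machine, number its modes $0,\dots,n$, giving $\mathsf{s}$ the number $0$. Code the point $(k,r)$ by the real number $4k+r$. Distinct points have distinct codes. Let $c=8n+8$ and $U=P(z_0)$, and for $w\in\{z_1,z_2,x,y\}$ write
\[
\widetilde w=c\,(P(w)-U)/U.
\]
Consider the condition that $0<\widetilde z_2<\widetilde z_1<\frac12$, and that $\widetilde x$ and $\widetilde y$ code points related by a move for the parameters $\delta=\widetilde z_1$ and $\gamma=\widetilde z_2$. It is built using ``and'' and ``or'' from strict linear inequalities with rational coefficients in $\widetilde z_1,\widetilde z_2,\widetilde x,\widetilde y$. Multiplying each inequality by $U$ produces a constraint that is equivalent to the condition when $U>0$. Let $\theta$ be obtained by adding the conjuncts that anchor this constraint at $U$. They imply $U>0$. Put
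\[
\f=\exists x\forall y\,\theta^\#.
\]

If $\f$ has a countermodel, then $\forall x\exists y\,\theta$ holds in a real structure by Lemma~\ref{l:tnorm}(a). Starting with $x=z_0$, which has code $0$, and repeatedly choosing $y$, we obtain an infinite sequence of moves from $(\mathsf{s},0)$. So the machine accepts, by Lemma~\ref{l:sound}.

Conversely, suppose that the machine accepts. Take the finite set of points from Lemma~\ref{l:complete} as a domain, put $P((k,r))=1+(4k+r)/c$, and assign $(\mathsf{s},0),(\mathsf{s},\delta),(\mathsf{s},\gamma)$ to $z_0,z_1,z_2$. Then $U=1$ and all values of $P$ lie in $(\frac12,2)$, so $\forall x\exists y\,\theta$ holds. By Lemma~\ref{l:tnorm}(b), $\f$ has a finite countermodel.

Hence $\f$ is valid if and only if the machine does not accept, and Lemma~\ref{l:delay} applies. For the second claim, replace $y$ with $f(x)$ and delete its quantifier. The same proof works, interpreting $f$ in the finite structure by a choice of moves.
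\end{proof}

Propositions~\ref{p:simple} and~\ref{p:unary} together yield the following dichotomy.

\begin{thm}\label{t:dichotomy}
For $\A$ and for the logic of any continuous t-norm other than the minimum, the following are equivalent:
\begin{enumerate}
\item $[\PP,\sigma]$ is simple.
\item Validity in $[\PP,\sigma]$ is decidable.
\item The valid formulas of $[\PP,\sigma]$ are recursively enumerable.
\end{enumerate}
If these conditions fail, then validity in $[\PP,\sigma]$ is $\Pi_1$-hard.
\end{thm}

\section{The Classification}

We now show that the wild classes are as complex as the full logics $\A$ and $\Luk$. A single real value can hold both a tile and a counter. A positive margin then bounds the counter without the bound appearing in the formula, and this supplies an additional existential quantifier over $\N$.

\subsection{Bounded Tilings}

A \emph{tile system} consists of a finite set $D$, relations $H,V\subseteq D\times D$, and a set $D_0\subseteq D$ of \emph{marked} tiles. A \emph{tiling} is a map $t\colon\N\times\N\to D$ such that $(t(i,j),t(i+1,j))\in H$ and $(t(i,j),t(i,j+1))\in V$ for all $i,j$. Tilings of $\Z\times\Z$ are defined in the same way. A tiling is \emph{bounded} if, for some $k\ge1$, no $k$ horizontally consecutive cells are all marked.

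We use the following theorem of Durand, Romashchenko, and Shen~\cite[Theorem~10]{DRS12} and Aubrun and Sablik~\cite{AS13}. Let $X\subseteq\{0,1\}^\Z$ consist of the sequences avoiding some recursively enumerable set of finite words. Then there are $D,H,V$ and a map $\rho\colon D\to\{0,1\}$ such that the images under $\rho$ of the tilings of $\Z\times\Z$ are precisely the maps $(i,j)\mapsto x_i$ with $x\in X$.

\begin{lem}\label{l:tiling}
The existence of a bounded tiling is $\Sigma_2$-hard. This remains true for systems with $D=\{1,\dots,m\}$ and a given subset $\emptyset\ne F\subsetneq D$ that have the following property: if there is a bounded tiling, then there is one such that $t(0,0)=1$, and $t(i,j)\in F$ exactly when $j=i+1$.
\end{lem}
\begin{proof}
Let $(W_e)_{e\in\N}$ be the standard enumeration of the recursively enumerable sets, and recall that $\{e:W_e\ne\N\}$ is $\Sigma_2$-complete. Apply the theorem just quoted, once and for all, to the set $X$ of sequences avoiding all words $0\,1^{e+1}0^{n+1}1$ with $n\in W_e$.

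Given $e$, attach labels to the tiles. A tile $d$ receives the label $0$ if $\rho(d)=0$, and any of the labels $1,\dots,e+1$ if $\rho(d)=1$. Allow only the pairs $(0,0)$, $(l,l+1)$ for $0\le l\le e$, and $(e+1,0)$ as horizontally adjacent labels, and mark the tiles with label $0$. If $n\notin W_e$, then the sequence with period $1^{e+1}0^{n+1}$ belongs to $X$ and yields a bounded tiling. Conversely, a bounded tiling gives by compactness a bounded tiling of $\Z\times\Z$. The image of any of its rows belongs to $X$ and contains a word $0\,1^{e+1}0^{n+1}1$. So $n\notin W_e$.

For the second claim, add an unmarked tile that may have any old tile to its right or above it, but may not itself lie to the right of or above any tile. It can occur only at $(0,0)$, and can always be placed there. Then take two copies of each tile, subject to the same rules, let $F$ be the set of second copies, and give the first copy of the new tile the number $1$. Neither change affects the existence of a bounded tiling.
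\end{proof}

\subsection{Wild Classes}

\begin{prop}\label{p:wild}
For $\A$ and $\Luk$, validity in any wild class is $\Pi_2$-hard.
\end{prop}
\begin{proof}
Fix a tile system as in Lemma~\ref{l:tiling}, a binary predicate symbol $R$, and a free variable $z$. Let $U=R(z,z)$. For atoms $X,X'$, define the following constraints:
\begin{itemize}
\item $T_d(X)$ is $|X-dU|<U/3$;
\item $F(X)$ and $\overline F(X)$ are the disjunctions of $T_d(X)$ over $d\in F$ and $d\in D\setminus F$, respectively;
\item $\mathrm{Ver}(X,X')$ is the disjunction over $(d,d')\in V$ of ``$T_d(X)$ and $T_{d'}(X')$'';
\item $\mathrm{Hor}(X,X')$ is the corresponding disjunction over $(d,d')\in H$, with the further conjunct $X'-d'U>X-dU$ in each disjunct for which $d\in D_0$;
\item $\Step(x,x',y)$ is ``$\mathrm{Hor}(R(x,y),R(x',y))$ and $\mathrm{Ver}(R(y,x),R(y,x'))$''.
\end{itemize}
The conditions $T_d(X)$ imply $U>0$ and are mutually exclusive. We use four statements of the form $\pi^d\theta$, whose shapes follow the classical reductions in~\cite{BGG97}:
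\begin{enumerate}
\item[(i)] $\forall x\exists x'\forall y\ \Step(x,x',y)$;
\item[(ii)] $\forall x\forall y\forall w\exists x'\ \big(F(R(x,x'))\text{ and }(\overline F(R(x,w))\text{ or }\Step(x,w,y))\big)$;
\item[(iii)] $\forall x\forall y\ \Step(x,f(x),y)$, where $f$ is a unary function symbol;
\item[(iv)] statement (iii) with $R(s,t)$ replaced by $P(g(s,t))$ and $f(x)$ by $g(x,x)$, where $P$ is a unary predicate symbol and $g$ is a binary function symbol.
\end{enumerate}
The formulas $\pi\theta^\#$ account for all the cases of (W1) and (W2). It therefore suffices to show that each of them has a countermodel if and only if there is a bounded tiling.

Suppose that $\pi\theta^\#$ has a countermodel, and take a real structure and $\varepsilon>0$ as in Lemma~\ref{l:translation}(a). There is a map $h\colon W\to W$ such that $\Step(a,h(a),b)$ has margin greater than $\varepsilon$ for all $a,b\in W$. This is immediate for (i), (iii), and (iv). For (ii), choose $h(a)$ so that $F(R(a,h(a)))$ holds. Then $\overline F(R(a,h(a)))$ fails, and we may take $w=h(a)$.

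Choose $a_0\in W$ and put $a_{i+1}=h(a_i)$. Let $t(i,j)$ be the unique $d$ such that $T_d(R(a_i,a_j))$ holds. Then $t$ is a tiling. The number $R(a_i,a_j)-t(i,j)U$ lies in $(-U/3,U/3)$, and it increases by more than $\varepsilon$ from $(i,j)$ to $(i+1,j)$ whenever $t(i,j)$ is marked. So $t$ is bounded.

Conversely, let $t$ be a tiling with bound $k$ and the additional properties in Lemma~\ref{l:tiling}. Let $c(i,j)<k$ be the number of consecutive marked cells immediately to the left of $(i,j)$. On the domain $\N$, put
\[
R(i,j)=t(i,j)+\frac{c(i,j)}{4k},\qquad f(i)=i+1,\qquad z=0.
\]
Then $U=1$, and (i)--(iii) hold, taking $x'=x+1$. For (iv), use as the domain all terms built from one constant using $g$, and assign this constant to $z$. Define $\nu(g(s,s))=\nu(s)+1$, and let $\nu$ be $0$ on all other terms. Put $P(g(s,s'))=R(\nu(s),\nu(s'))$ and $P(z)=1$. Then (iv) holds. In each case the predicates take finitely many values, so the positive margins are bounded away from $0$. Lemma~\ref{l:translation}(b) now gives a countermodel.
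\end{proof}

Combining Propositions~\ref{p:simple}, \ref{p:upper}, \ref{p:unary}, and~\ref{p:wild}, we arrive at the classification.

\begin{thm}\label{t:main}
For first-order Abelian logic and first-order \L ukasiewicz logic, validity in a prefix class $[\PP,\sigma]$ is
\begin{enumerate}
\item decidable if the class is simple;
\item $\Pi_1$-complete if the class is neither simple nor wild;
\item $\Pi_2$-complete if the class is wild.
\end{enumerate}
The class has the finite model property if and only if it is not wild.
\end{thm}

For the last claim, note that the finite model property places validity in $\Pi_1$, since finite countermodels may be rounded to rational ones.

\subsection{Sentences}

Free variables are needed above only to compensate for a shortage of predicate symbols. Call $\sigma$ \emph{rich} if, whenever it contains a predicate symbol of some arity, it contains at least five of that arity.

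\begin{thm}\label{t:sentences}
If $\sigma$ is rich, then Theorem~\ref{t:main} holds also for the set of sentences in $[\PP,\sigma]$.
\end{thm}
\begin{proof}
Only the lower bounds need attention. In Proposition~\ref{p:wild}, describe a cell by three atoms $U(x,y)$, $R(x,y)$, and $C(x,y)$, or by three unary predicates applied to $g(x,y)$ in case (iv). Let $T_d$ say that $|R(x,y)-dU(x,y)|<U(x,y)/3$, and replace the further conjunct in $\mathrm{Hor}$ with $C(x',y)>C(x,y)$. The variable $z$ disappears. A countermodel yields a bounded tiling because $C$ is bounded, and for the converse we take $U=1$, $R=t$, and $C=c$.

For $\Pi_1$-hardness, consider a deterministic two-counter machine with states $1,\dots,n$, where $n\ge2$ is the halting state. It starts in state $1$ with both counters zero. The \emph{type} of a configuration $\kappa=(q,a,b)$ records $q$ and which of $a,b$ are zero. Put $[\kappa]=(1,q,2^{-a},2^{-b})$, and let $|\cdot|$ denote the maximum norm. For each non-halting type $p$ there is a rational linear map
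\[
M_p(v_1,v_2,v_3,v_4)=(v_1,q'v_1,\lambda v_3,\lambda'v_4),\qquad\lambda,\lambda'\in\{\tfrac12,1,2\},
\]
that sends $[\kappa]$ to the vector of the next configuration whenever $\kappa$ has type $p$. Its operator norm is at most $n$.

Use five unary predicates $U,S,X,Y,E$, and write $v=(U,S,X,Y)$. Say that an element has the type of $(q,a,b)$ if, at that element, $|S-qU|<U/2$, we have $X>3U/4$ if $a=0$ and $X<3U/4$ if $a>0$, and the same holds for $Y$ and $b$. An element has at most one type. Let $\theta$ say that $0<4(n+1)E(x)<U(x)$ and that one of the following holds:
\begin{enumerate}
\item[(C1)] $x$ has a non-halting type $p$, $\ |v(y)-M_pv(x)|<E(x)$, and $E(y)>(n+1)E(x)$;
\item[(C2)] $x$ has a halting type and $|v(y)-U(y)\cdot(1,1,1,1)|<E(y)$.
\end{enumerate}

Let $\kappa_0,\kappa_1,\dots$ be the run of the machine. If it halts at time $\ell$, then $\forall x\exists y\,\theta$ holds on $\{0,\dots,\ell\}$ with $v(t)=[\kappa_t]$ and $E(t)=\varepsilon(n+2)^t$ for small $\varepsilon>0$, taking $y=x+1$ modulo $\ell+1$.

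Conversely, suppose that $\forall x\exists y\,\theta$ holds in a bounded real structure, and choose a sequence in which consecutive elements satisfy $\theta$. As $E$ is positive and bounded, (C2) is used infinitely often. Let $w_0,\dots,w_\ell$ be the elements between two consecutive uses, and put $u=U(w_0)$. We show by induction on $t\le\ell$ that
\[
|v(w_t)-u[\kappa_t]|<E(w_t).
\]
For $t=0$, this is (C2). Suppose that it holds for $t$, with $\kappa_t=(q,a,b)$. Then at $w_t$ we have $|S-qU|<(n+1)E<U/4$ and $|X-2^{-a}U|<2E<U/4$, and similarly for $Y$. So $w_t$ has the type of $\kappa_t$. If $t<\ell$, then (C1) gives
\[
|v(w_{t+1})-u[\kappa_{t+1}]|<E(w_t)+nE(w_t)<E(w_{t+1}),
\]
as required. In particular, $\kappa_\ell$ has the type of $w_\ell$ and is halting.

By Lemma~\ref{l:translation}, the sentence $\exists x\forall y\,\theta^\#$ is valid if and only if the machine does not halt. Replacing $y$ with $f(x)$ covers case (N2).
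\end{proof}

\section{The Multiplicative Fragment}

A formula of $\A$ is \emph{multiplicative} if it contains neither $\land$ nor $\lor$. The modal analogue of this fragment is decidable and has a finitary axiomatization~\cite{DMS18}. At the first-order level it is closely related to affine logic~\cite{Bag24,BIT24}, where an arithmetical theory is known to be undecidable~\cite{Bag25}. Here we consider validity with no background theory.

We use a signature with infinitely many predicate symbols of each arity and no function symbols, and write multiplicative formulas arithmetically, using $+$, $-$, $\inf$, and $\sup$. The key observation is that quantifiers can simulate a disjunction of sentences.

\begin{lem}\label{l:combine}
From multiplicative sentences $\alpha_1,\dots,\alpha_m$ one can compute a multiplicative sentence that has a (finite) countermodel if and only if there is a (finite) bounded structure in which $\alpha_1,\dots,\alpha_m$ all have positive values.
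\end{lem}
\begin{proof}
Give every predicate an additional first argument. For new variables $w,v$, let $\alpha_j(w,v)$ be the result of replacing each atom $P(\bar x)$ in $\alpha_j$ with $P(w,\bar x)-P(v,\bar x)$. Then $\alpha_j(v,v)$ always has the value $0$. With a new unary predicate $T$, put
\[
\beta=\sup_v\Big(\sup_w\big(T(w)-T(v)\big)+\sum_{j=1}^m\inf_w\big(\alpha_j(w,v)-T(w)+T(v)\big)\Big).
\]
We claim that $-\beta$ is the required sentence.

Suppose that $\beta>0$. Then there are $v,w$ such that $T(w)-T(v)+\sum_je_j>0$, where $e_j$ is the $j$-th infimum. Each $e_j\le0$, as is seen by evaluating at $v$. Hence $\alpha_j(w,v)\ge e_j+T(w)-T(v)>0$ for every $j$. So the predicates $P(w,\cdot)-P(v,\cdot)$ make all the $\alpha_j$ positive.

Conversely, suppose that all the $\alpha_j$ have value at least $\varepsilon>0$. Duplicating elements if necessary, choose distinct $a,b$ in the domain. Put $P(a,\cdot)=P(\cdot)$ and $T(a)=\varepsilon$, and let $P(w,\cdot)$ and $T(w)$ vanish for $w\ne a$. For $v=b$, the inner supremum is $\varepsilon$ and all the infima are $0$. So $\beta>0$. Both constructions preserve finiteness.
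\end{proof}

A deterministic Turing machine is \emph{mortal} if it halts from every configuration, where the tape may have arbitrary infinite contents. By compactness, this holds if and only if the lengths of its runs are bounded, so mortality is recursively enumerable. Hooper~\cite{Hoo66} proved that it is undecidable. Hence the machines that are not mortal do not form a recursively enumerable set.

The second half of the next proof was suggested by work on idempotent means~\cite{Moo19} and on undominated sets in elections~\cite{CLRVW25}.

\begin{thm}\label{t:mult}
The valid multiplicative sentences of first-order Abelian logic are not recursively enumerable. Moreover, the multiplicative fragment lacks the finite model property.
\end{thm}
\begin{proof}
Consider a Turing machine with alphabet $\Gamma$. View a configuration as a state and two stacks in $\Gamma^\omega$, with the scanned cell on top of the second. We temporarily use a function symbol $f_a$ for pushing $a\in\Gamma$. An instruction that reads $b$, writes $b'$, and passes from state $q$ to $q'$ is described, according to its direction, by the rewriting rules
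\[
P_q(x,f_by)\rightsquigarrow P_{q'}(f_{b'}x,y)\qquad\text{or}\qquad P_q(f_ax,f_by)\rightsquigarrow P_{q'}(x,f_af_{b'}y)\quad(a\in\Gamma).
\]
Take binary predicate symbols $P_q$ and $G_a$. For each $a\in\Gamma$, form the sentence $\inf_x\sup_yG_a(x,y)$. For each rule $P_q(s_1,s_2)\rightsquigarrow P_{q'}(t_1,t_2)$, introduce a variable $x_t$ for every subterm $t$ of the rule, and form the sentence
\[
\inf\Big(P_q(x_{s_1},x_{s_2})-P_{q'}(x_{t_1},x_{t_2})-\sum G_a(x_t,x_{f_at})\Big).
\]
Here the infimum is over all the variables, and the sum is over the at most four subterms $f_at$ of the rule.

Suppose that these sentences all have value at least $\varepsilon>0$ in a bounded structure. Choose functions $f_a$ such that $G_a(x,f_ax)>0$ for all $x$. Then the left side of any instance of a rule exceeds its right side by at least $\varepsilon$. A finite run inspects only finitely many cells, so it gives a chain of rule instances of the same length. Since the $P_q$ are bounded, the machine is mortal.

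Conversely, suppose that every run has at most $\ell$ steps. On $\Gamma^\omega$, let $P_q(x,y)$ be five times the number of steps in the run from $(q,x,y)$. Let $G_a(x,y)$ be $1$ if $y=ax$, and $-(5\ell+4)$ otherwise. Then every sentence has value at least $1$. By Lemma~\ref{l:combine}, we can therefore compute a multiplicative sentence that is valid if and only if the machine is not mortal. This proves the first claim.

For the second, write $S(x,y)$ for $R(x,y)-R(y,x)$, and consider
\begin{align*}
\alpha_1&=\inf_{x,y}\sup_uG(x,y,u),\\
\alpha_2&=\inf_{x,y,z,u,v,w}\big(S(u,z)+S(v,x)+S(w,y)-G(x,y,u)-G(y,z,v)-G(z,x,w)\big).
\end{align*}
On $\N$, let $R(x,y)$ be $4$ if $x>y$ and $0$ otherwise. Let $G(x,y,u)$ be $1$ if $u=\max(x,y)+1$ and $-15$ otherwise. If all three $G$-terms of $\alpha_2$ equal $1$, then at least two of the $S$-terms equal $4$, because at most one of $x,y,z$ exceeds both of the others. It follows that $\alpha_1,\alpha_2\ge1$.

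Suppose that $\alpha_1,\alpha_2>0$ in a finite structure, and choose $f$ with $G(x,y,f(x,y))>0$ for all $x,y$. Then
\[
S(f(x,y),z)+S(f(y,z),x)+S(f(z,x),y)>0\quad\text{for all }x,y,z.
\]
By Brouwer's fixed point theorem, there is a probability distribution $\nu$ on the domain such that $f(x,y)$ has distribution $\nu$ when $x$ and $y$ are drawn independently from $\nu$. Draw $x,y,z$ independently from $\nu$. Each of the three terms has expectation $0$ because $S$ is antisymmetric, a contradiction. So Lemma~\ref{l:combine} gives a sentence that has a countermodel but no finite one.
\end{proof}

\section{Concluding Remarks}

We have determined the complexity of validity for every prefix class of first-order \L ukasiewicz and Abelian logic without equality, and the decidable prefix classes for every continuous t-norm other than the minimum. It follows that no finitary calculus for these logics, such as those in~\cite{Haj98}, is complete for the real-valued semantics on any class that is not simple. The two good properties of $\mathrm{K(A)}$ established in~\cite{DMS18} thus behave very differently at the first-order level. The finite model property survives in all the classically decidable prefix classes. Decidability is lost as soon as a universal quantifier or a function symbol may occur in the scope of an existential quantifier.

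Some questions are left open. Theorem~\ref{t:sentences} assumes a rich signature. For sentences with very few predicate symbols, the boundary depends on how many leading universal quantifiers can serve as parameters, and we have not located it. We have also not treated satisfiability with value $1$, which is not dual to validity, or signatures with equality. For t-norms other than that of \L ukasiewicz, Theorem~\ref{t:dichotomy} identifies the undecidable classes but not their exact degrees. Finally, validity in the multiplicative fragment of $\A$ lies in $\Pi_2$ and is not recursively enumerable, but we do not know whether it is $\Pi_2$-complete.

\end{document}
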